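\documentclass[titlepage,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ps}{p_{\mathrm{sub}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}

\title{The exact derivative loss for effectively hyperbolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

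\begin{abstract}
We consider hyperbolic operators of any order, with smooth coefficients depending on time and space, whose multiple characteristics are effectively hyperbolic. For these operators the Cauchy problem is well posed in $C^\infty$ for all lower order terms, with a finite loss of derivatives. We determine this loss.

At a double characteristic it is exactly $|\Im\ps|/\mu$, where $\ps$ is the subprincipal symbol and $\mu$ is the positive eigenvalue of the linearized Hamilton field. No factorization of the principal symbol and no regularity of the double characteristic set is required. The formula follows from a propagation theorem for Sobolev singularities, which also identifies the branches responsible for the loss. In particular, formally self-adjoint operators have an arbitrarily small loss.

The proof reduces the operator to an evolution equation with noncommuting coefficients, for which we construct almost conserved energies in frequency-dependent regions.

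\vspace{6ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
Primary 35L80; Secondary 35L30, 35A21, 35B65, 35S05.
\end{abstract}

\section{Introduction}

We study the regularity of solutions to $Pu=f$, where $P$ is a differential operator of order $m\geq2$ with smooth coefficients, hyperbolic with respect to the time variable $t$. The basic example is the wave equation
\begin{equation}\label{eqn:wave}
u_{tt}-\operatorname{div}\bigl(A(t,x')\nabla u\bigr)+B(t,x')\cdot\nabla u=f,
\end{equation}
where the symmetric matrix $A$ is nonnegative but may degenerate.

Assume that $u$ vanishes in the past and that $f\in H^s$, where Sobolev spaces are local and refer to all the variables. If $P$ is strictly hyperbolic, then $u\in H^{s+m-1}$. If some characteristic roots coincide, one expects at best that $u\in H^{s+m-1-\delta}$ for some $\delta\geq0$. The infimum of the admissible values of $\delta$ is the \emph{derivative loss}, and our aim is to compute it.

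\head{Coefficients depending only on time}

In this case the Fourier transform turns \eqref{eqn:wave} into a family of ordinary differential equations. Since the work of Colombini, Jannelli and Spagnolo~\cite{CJS} it is known that a smooth degenerate speed can produce an infinite loss. Ghisi, Gobbino and Reissig~\cite{GGR} proved recently that a monotone speed costs at most one derivative, and they estimated the further effect of an oscillating factor. Their method divides the time interval into frequency-dependent regions, each with its own energy (see also~\cite{Yagdjian}). Sharp values of the loss have come mostly from such a separation of variables, or from a structure close to it.

\head{Effectively hyperbolic operators}

For general coefficients the theory starts with Ivrii and Petkov~\cite{IP}. They proved that, if the Cauchy problem is well posed in $C^\infty$ for all lower order terms, then at every multiple characteristic the linearized Hamilton field of the principal symbol has a positive eigenvalue $\mu$. Operators with this property are called \emph{effectively hyperbolic}. The converse was proved by Ivrii~\cite{Ivrii} under a factorization assumption, and in general by Iwasaki~\cite{Iwasaki}, Melrose~\cite{Melrose} and Nishitani~\cite{Nishitani}.

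\head{The size of the loss}

It was already shown in~\cite{IP} that the loss grows at least linearly with $|\Im\ps|/\mu$, with a constant depending on the dimension. The proofs of well-posedness give a finite loss, but they use weights with a large exponent and do not match this bound. Precise results are available for special operators. These include the explicitly solvable equations of~\cite{Qi,TT}, products of two real factors with nonzero Poisson bracket~\cite{Alinhac,Hanges}, and operators whose roots all degenerate like a power of $t$~\cite{DW}. A general effectively hyperbolic symbol has no smooth factorization, and its double characteristics can form a very irregular set. To the best of our knowledge the value of the loss was not known in this generality, even when $\ps\equiv0$.

\head{Our results}

We prove that the loss at a double characteristic $\rho$ is exactly
\begin{equation}\label{defn:delta}
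\delta(\rho):=\frac{|\Im\ps(\rho)|}{\mu(\rho)}.
\end{equation}
Theorem~\ref{thm:prop} extends H\"ormander's theorem on the propagation of Sobolev regularity through such points. It also shows that the loss is suffered only by waves that both arrive and leave on one specific sheet of the characteristic set. Theorem~\ref{thm:opt} shows that \eqref{defn:delta} cannot be lowered, for any effectively hyperbolic operator. Together they give the local derivative loss of the Cauchy problem (Theorem~\ref{thm:loss}).

\head{Overview of the technique}

Near $\rho$ we use a microlocal time function $y$, an idea that goes back to~\cite{Melrose,Nishitani}. We choose it so that no constant is wasted. The principal symbol becomes $\eta^2-a(y,z)$, where $a\geq0$ and $\partial_ya$ is close to $2y$ in comparison with $\sqrt a$.

The operators associated with $a(y,\cdot)$ do not commute, but the division into regions of~\cite{GGR,Yagdjian} can still be carried out. At frequency $1/h$, a first-order energy crosses the region $|y|\leq h^{1/2-\ep}$ at the price of $O(\ep)$ derivatives. Outside this region the equation decouples into two first-order equations. The key point is that each of them has an almost conserved energy, whose weight is a power of $\sqrt a+|y|$ dictated by $\Im\ps$. These energies can be used in both time directions, and so they give the lower bound as well as the upper bound.

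\head{Structure of the paper}

Section~\ref{sec:statements} contains the statements and some examples. Section~\ref{sec:energy} is devoted to the energy estimates for the model equation. In Section~\ref{sec:proofs} we reduce $P$ to this model and prove the main results.

\section{Statements and examples}\label{sec:statements}

Let $X\subseteq\re^{1+n}$ be open, with variables $x=(t,x')$ and dual variables $\xi=(\tau,\xi')$. Let $P=\sum_{j\leq m}p_j(x,D)$, where $D=-i\partial$ and $p_j$ is a homogeneous polynomial of degree $j$ in $\xi$ with smooth complex coefficients. We set
\[
p:=p_m,\qquad \ps:=p_{m-1}+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}p .
\]
The following two assumptions are in force throughout the paper.
\begin{itemize}
\item[(H1)] The polynomial $\tau\mapsto p(x,\tau,\xi')$ is monic, and for real $\xi'\neq0$ its roots are real and at most double.
\item[(H2)] At every double root $\rho$, the linearization of the Hamilton field $H_p$ has a positive eigenvalue $\mu(\rho)$.
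\end{itemize}
Recall that $H_p$ vanishes at double roots. We shall see that the positive eigenvalue is unique and simple. Hence the function \eqref{defn:delta} is continuous on the set of double characteristics, and it is homogeneous of degree zero.

\subsection{Propagation through a double characteristic}

By a \emph{ray} we mean an integral curve of $H_p$ made of simple characteristics. Rays can be parametrized by $t$. Let $\rho$ be a double characteristic over $x_0=(t_0,x_0')$. A ray is \emph{incoming} if it tends to $\rho$ as $t\to t_0^-$, and \emph{outgoing} if it tends to $\rho$ as $t\to t_0^+$. Such a ray is \emph{amplified} if
\[
\partial_\tau p\cdot\Im\ps(\rho)>0
\]
along it near $\rho$, and it is \emph{damped} otherwise.

We write $\WF^\sigma(u)$ for the set of points where $u$ is not microlocally in $H^\sigma$. We say that $u$ is $H^\sigma$ \emph{on} an incoming or outgoing ray if its points close enough to $\rho$ do not belong to $\WF^\sigma(u)$.

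\begin{thm}[Propagation of Sobolev regularity]\label{thm:prop}
Let $\rho$ be a double characteristic, let $s\in\re$, and set $\sigma:=s+m-1$. Let $u\in\mathcal D'(X)$ be such that $Pu\in H^s$ microlocally at $\rho$.
\begin{enumerate}
\item[(i)] Assume that $u$ is $H^\sigma$ on every amplified incoming ray, and $H^{\sigma-\delta(\rho)}$ on every damped incoming ray. Then $u\in H^{\sigma-\delta}$ microlocally at $\rho$ for every $\delta>\delta(\rho)$.
\item[(ii)] Assume that $u$ is $H^\sigma$ on every incoming ray. Then $u$ is $H^{\sigma-\ep}$ on every damped outgoing ray for every $\ep>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Optimality]\label{thm:opt}
Let $\rho$, $s$, $\sigma$ be as above, and let $0\leq\delta<\delta(\rho)$. Then there exists $d_0>0$ such that for every $d>0$ there is $u\in\mathcal E'(X)$ with the following properties:
\begin{itemize}
\item $u=0$ in $\{t<t_0-d\}$, and $u\in H^\sigma_\loc$ in $\{t<t_0\}$;
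\item $Pu\in H^s_\loc$ in $\{t<t_0+d_0\}$, and $Pu$ is smooth near $x_0$;
\item $\rho\in\WF^{\sigma-\delta}(u)$.
\end{itemize}
\end{thm}

\subsection{The derivative loss of the Cauchy problem}

Given $x_0\in X$ and $s\in\re$, we call $\delta\geq0$ \emph{admissible} if every neighborhood $U\subseteq X$ of $x_0$ admits a number $d>0$ such that, for all $u\in\mathcal D'(U)$,
\[
u=0\text{ in }\{t<t_0-d\},\quad Pu\in H^s_\loc(U)
\quad\Longrightarrow\quad
u\in H^{s+m-1-\delta}\text{ near }x_0 .
\]

\begin{thm}[Exact derivative loss]\label{thm:loss}
For every $x_0\in X$ and every $s\in\re$, the infimum of the admissible numbers is
\[
\delta(x_0):=\max\left\{\frac{|\Im\ps(\rho)|}{\mu(\rho)}:\ \rho\text{ is a double characteristic over }x_0\right\},
\]
where the maximum of the empty set is $0$.
\end{thm}

Thus the loss does not depend on the dimension, on the real part of $\ps$, on the other eigenvalues of the linearized field, or on the geometry of the double characteristic set. When it vanishes, the result is global.

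\begin{cor}[Arbitrarily small loss]\label{cor:real}
Let $X=(-1,T)\times\mathbb T^n$, and assume that $\ps$ is real at all double characteristics. This is the case if $P$ is formally self-adjoint. If $u\in\mathcal D'(X)$ vanishes for $t<0$ and $Pu\in H^s_\loc(X)$, then $u\in H^{s+m-1-\ep}_\loc(X)$ for every $\ep>0$.
\end{cor}

\begin{ex}[Scalar propagation speed]
Consider \eqref{eqn:wave} with $A=a(t,x')I$, where $a\geq0$ and $a_{tt}>0$ at the zeros of $a$. At such a zero we have $\mu=\sqrt{2a_{tt}}\,|\xi'|$, and therefore
\[
\delta(x_0)=\frac{|\Re B(x_0)|}{\sqrt{2a_{tt}(x_0)}}.
\]
For $a=t^2$ this gives $|\Re B|/2$, in agreement with the explicit solutions of~\cite{Qi,TT}. The same value holds at the origin for $a=t^2+g(x')$, whatever the smooth function $g\geq0$ with $g(0)=0$.
\end{ex}

\begin{ex}[A moving degeneracy]
Let $|k|<1$, and let $g\geq0$ be smooth and vanish at the origin together with its derivatives up to order two. For the equation
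\[
u_{tt}-u_{x_1x_1}-\bigl[(t-kx_1)^2+g(t,x_1,x_2)\bigr]u_{x_2x_2}+Bu_{x_2}=f
\]
the loss at the origin is $|\Re B|/(2\sqrt{1-k^2})$. If $\Re B\neq0$, it diverges when the speed of the line $t=kx_1$ approaches the speed of propagation.
\end{ex}

\begin{rmk}[What is not covered]
We do not decide whether $\delta(x_0)$ itself is admissible. Theorem~\ref{thm:prop} can be applied successively along a broken ray, but we do not claim that the sum of the resulting losses is attained. Speeds that vanish like $t^\ell$ with $\ell>1$ do not satisfy (H2).
\end{rmk}

\section{General energy estimates}\label{sec:energy}

We use the semiclassical Weyl calculus as presented in~\cite{Zworski}. Here $h>0$ is small, $z\in T^*\re^n$, and $g^w$ is the operator on $L^2(\re^n)$ with symbol $g(z)$. The class $S(1)$ consists of the symbols that are bounded with all their derivatives, uniformly in $h$. We set $\D:=-ih\partial_y$, and we consider the operator
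\begin{equation}\label{defn:Q}
Q:=\D^2-a^w+h\,c^w\D+h\,b^w,\qquad |y|\leq r_0\leq1 .
\end{equation}
The symbols $a,b,c$ belong to $S(1)$ as functions of $(y,z)$, and $a$ is real and independent of $h$. We assume that, for some $\beta\geq0$ and $\kappa\in(0,1)$,
\begin{equation}\label{hp:model}
a(0,0)=0,\qquad a\geq\frac{y^2}4,\qquad
|\partial_ya-2y|\leq\kappa\sqrt a,\qquad |\Im b-\beta|\leq\kappa .
\end{equation}
Since $a\geq0$, Glaeser's inequality gives $|\nabla_za|\leq C\sqrt a$. Together with \eqref{hp:model}, this shows that $\sqrt a$ is Lipschitz continuous.

The equation $Qu=f$ is an ordinary differential equation in $L^2(\re^n)$ with bounded coefficients, so its Cauchy problem is uniquely solvable. Data and sources are always \emph{tempered}, namely bounded by a power of $1/h$. All estimates are meant for small $h$, and additive errors $O(h^\infty)$ are not written.

The first estimate holds on the whole interval, but its constant is not sharp.

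\begin{prop}[General estimate of hyperbolic type]\label{prop:hyp}
Let $r:=\sqrt{y^2+h}$. There exists $K$ such that $A:=a^w+Kh\geq r^2/4$. The energy $E(u):=\bigl(\|\D u\|^2+\langle Au,u\rangle\bigr)^{1/2}$ satisfies
\begin{equation}\label{est:hyp}
|\partial_yE(u)|\leq\frac Cr E(u)+\frac1h\|(\D^2-a^w)u\|,
\qquad\quad
\|(\partial_{z_j}a)^wu\|\leq CE(u).
\end{equation}
\end{prop}

\begin{proof}
The existence of $K$ follows from the sharp G\aa rding inequality for $a-y^2/4$. Since $a+h\geq r^2/4$, the symbols $C(a+h)\pm r\partial_ya$ and $Ca-(\partial_{z_j}a)^2$ are nonnegative for large $C$. The same inequality then gives $\pm A'\leq CA/r$ and the second estimate. For the first one, we combine
\[
\partial_yE(u)^2=\langle A'u,u\rangle+\frac2h\Re\langle i(\D^2-A)u,\D u\rangle
\]
with $\|u\|\leq2E(u)/r$.
\end{proof}

The last inequality also allows us to replace $\D^2-a^w$ by $Q$ in \eqref{est:hyp}. Since $\int dy/r\leq C\log(1/h)$, solutions with tempered data and source are tempered.

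A tempered family $v$ is \emph{microlocalized} in a closed set $Z\subseteq T^*\re^n$ if $\psi^wv=O(h^\infty)$ for every $\psi\in S(1)$ whose support has positive distance from $Z$. For sources the norm is that of $L^2$ in $y$ as well.

\begin{prop}[Finite speed of propagation]\label{prop:speed}
There exists $V>0$ with the following property. Let $R>0$, and let $J\subseteq[-r_0,r_0]$ be an interval of length at most $R/V$. Assume that $Qu$ on $J$, and the values of $u$ and $\D u$ at one point of $J$, are microlocalized in $Z$. Then $u$ and $\D u$ are microlocalized in $\{\operatorname{dist}(\cdot,Z)\leq R\}$, uniformly on $J$.
\end{prop}

\begin{proof}
Let $\psi\in S(1)$ be supported at positive distance from the latter set. Choose $\phi\in S(1)$ with $0\leq\phi\leq1$ and $|\nabla\phi|\leq2/R$, equal to $1$ in a uniform neighborhood of $Z$ and to $0$ in a uniform neighborhood of the support of $\psi$. Given $N$, set
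\[
\ell:=N\log(1/h),\qquad W:=\exp(-\ell\phi^w),
\]
so that $\|W^{\pm1}\|\leq Ch^{-N}$. If $v$ is microlocalized in $Z$, then $(\phi^w-1)v=O(h^\infty)$, and Duhamel's formula gives $Wv=h^Nv+O(h^\infty)$. In the same way $\psi^wW^{-1}=\psi^w+O(h^\infty)$.

For $g\in S(1)$ we expand $Wg^wW^{-1}$ in powers of $\ell$. The term of order $j$ is $O(\ell^jh^j)$, and the remainder of order $j$ is $O(\ell^jh^{j-2N})$. Taking $j$ large we obtain
\[
Wg^wW^{-1}=g^w+i\ell h\{\phi,g\}^w+O(\ell^2h^2).
\]
By the second estimate in \eqref{est:hyp}, it follows that
\[
\|(\D^2-a^w)Wu\|\leq\|WQu\|+h\left(\frac{C_0\ell}R+\frac Cr\right)E(Wu),
\]
where $C_0$ and $C$ do not depend on $R$ and $N$. If $V:=2C_0$, Gronwall's lemma yields $E(Wu)=O(h^{N/2-C'})$ on $J$, with $C'$ independent of $N$. Hence $\psi^wu$ and $\psi^w\D u$ are $O(h^\infty)$.
\end{proof}

\head{The threshold and the weighted energies}

We fix a small $\ep>0$, and we set
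\[
y_1:=h^{1/2-\ep},\qquad
\omega(y,z):=\begin{cases}\sqrt{a(y,z)}&\text{if }|y|\geq y_1,\\ \sqrt{a(y_1,z)}&\text{if }|y|<y_1.\end{cases}
\]
Then $\max\{|y|,y_1\}/2\leq\omega\leq C$, and the two definitions are comparable at $y=-y_1$. Let $S^k$ be the class of symbols such that $|\partial_{y,z}^\alpha g|\leq C_\alpha\omega^{k-|\alpha|}$ for all $\alpha$, separately in each region. We have $a\in S^2$, $\omega\in S^1$, and $b,c\in S^0$.

Since $\omega$ is Lipschitz continuous in $z$ and $h/\omega^2\leq4h^{2\ep}$, the Weyl--H\"ormander calculus~\cite[Section~18.5]{Hormander} applies to the metric $|dz|^2/\omega^2$, uniformly in $y$ and $h$. We need the following facts.
\begin{itemize}
\item If $g_j\in S^{k_j}$, then $g_1^wg_2^w$ has symbol $g_1g_2+\frac h{2i}\{g_1,g_2\}$ modulo $h^2S^{k_1+k_2-4}$. Each further term of the expansion gains a factor $h/\omega^2$.
\item Symbols in $S^0$ give uniformly bounded operators. If $g\in S^0$ is nonnegative and $|y|\geq y_1$, then $g^w\geq-Ch/y^2$.
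\item If $e\in S^k$ and $|e|\geq\omega^k/C$, then $e^w$ is invertible and has a parametrix in $S^{-k}$. In particular $\|g^wv\|\leq C\|e^wv\|$ for every $g\in S^k$.
\end{itemize}
For every real $k$, and $f=Qu$, we set
\[
N_k(y):=\|(\omega^{\frac{k+1}2})^wu\|+\|(\omega^{\frac{k-1}2})^w\D u\|,
\qquad
F_k:=\frac1h\int\|(\omega^{\frac{k-1}2})^wf\|\,dy,
\]
where the integral is taken over the interval under consideration.

\begin{prop}[Estimate between the thresholds]\label{prop:core}
For every $k$ there exists $C$, independent of $\ep$, such that
\[
N_k(y'')\leq C_\ep h^{-C\ep}\bigl(N_k(y')+F_k\bigr)\qquad\forall y',y''\in[-y_1,y_1].
\]
\end{prop}

\begin{proof}
In this region $W:=(\omega^{(k-1)/2})^w$ does not depend on $y$. The commutator $[W,a^w]$ has symbol in $hS^{(k-1)/2}$, and hence
\[
\|(\D^2-a^w)Wu\|\leq\|Wf\|+Ch\bigl(\|Wu\|+\|\D Wu\|\bigr).
\]
We apply \eqref{est:hyp} to $Wu$, observing that $\int_{-y_1}^{y_1}dy/r\leq2\ep\log(1/h)+C$.

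It remains to compare $E(Wu)$ with $N_k$. The calculus gives $E(Wu)\leq CN_k$. Conversely, $\omega^2\leq2a+Cy_1^2$ and $A\geq h/4$, so that $(\omega^w)^2\leq Ch^{-2\ep}A$ by the sharp G\aa rding inequality. Thus $N_k\leq Ch^{-\ep}E(Wu)$.
\end{proof}

The next result is the sharp one.

\begin{prop}[General estimate of second order]\label{prop:sharp}
For $|y|\geq y_1$ there exist symbols $\Lambda_\pm\in\pm\omega+hS^{-1}$ such that the functions $u_\pm:=(\D-\Lambda_\mp^w)u$ solve
\begin{equation}\label{eqn:upm}
\D u_\pm=-(\Lambda_\mp+hc)^wu_\pm+f .
\end{equation}
If we set $Z_{\pm,k}:=\|(\omega^{(k-1)/2})^wu_\pm\|$, then $N_k$ is comparable with $Z_{+,k}+Z_{-,k}$.

Moreover, let $y'<y''$ be two points of this region with the same sign. Then
\begin{align}
\pm\beta+k\sgn y'\leq0\quad&\Longrightarrow\quad
Z_{\pm,k}(y'')\leq Ch^{-(1+|k|)\kappa}\bigl(Z_{\pm,k}(y')+F_k\bigr),\label{est:forward}\\
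\pm\beta+k\sgn y'\geq0\quad&\Longrightarrow\quad
Z_{\pm,k}(y')\leq Ch^{-(1+|k|)\kappa}\bigl(Z_{\pm,k}(y'')+F_k\bigr).\label{est:backward}
\end{align}
\end{prop}

\begin{proof}
We have $Q=(\D+\Lambda^w+hc^w)(\D-\Lambda^w)$ if and only if
\[
(\Lambda^w)^2+(\D\Lambda)^w+hc^w\Lambda^w=a^w-hb^w .
\]
The symbols $\pm\omega$ solve this equation with an error in $hS^0$. An error $g\in h^jS^{2-2j}$ is reduced to an error in $h^{j+1}S^{-2j}$ by subtracting $g/(\pm2\omega)$ from $\Lambda$. By asymptotic summation we obtain two solutions modulo $O(h^\infty)$, with
\[
\Lambda_\pm=\pm\omega+h\left(\frac{i\partial_y\omega}{2\omega}\mp\frac b{2\omega}-\frac c2\right)\quad\text{modulo }h^2S^{-3}.
\]
This proves \eqref{eqn:upm}. The comparison with $N_k$ follows from $u_+-u_-=(\Lambda_+-\Lambda_-)^wu$, where the symbol is elliptic in $S^1$, and from $\D u=u_++\Lambda_-^wu$.

Now we set
\[
M:=\omega^{-1/2}(\omega+|y|)^{k/2},\qquad w:=M^wu_\pm .
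\]
The symbol $M$ is elliptic in $S^{(k-1)/2}$, so $\|w\|$ is comparable with $Z_{\pm,k}$. Since $\{M,\omega\}=0$, from \eqref{eqn:upm} we deduce that $\D w=(\pm\omega+h\gamma)^ww+M^wf$, where
\[
\gamma=\mp\frac b{2\omega}-\frac c2-\frac{ik}2\,\partial_y\log(\omega+|y|)\quad\text{modulo }hS^{-3}.
\]
Therefore
\begin{equation}\label{eqn:w}
\Bigl|\partial_y\|w\|^2-\langle G^ww,w\rangle\Bigr|\leq C\left(1+\frac h{|y|^3}\right)\|w\|^2+\frac2h\|M^wf\|\,\|w\|,
\end{equation}
with
\[
G:=\pm\frac{\Im b}\omega+k\,\partial_y\log(\omega+|y|).
\]

By \eqref{hp:model} we have $|\partial_y\omega-y/\omega|\leq\kappa/2$. Using the identity
\[
\frac{y/\omega+\sgn y}{\omega+|y|}=\frac{\sgn y}\omega,
\]
we obtain
\[
\left|G-\frac{\pm\beta+k\sgn y}\omega\right|\leq\frac{(1+|k|)\kappa}\omega\leq\frac{2(1+|k|)\kappa}{|y|}.
\]
If $\pm\beta+k\sgn y\leq0$, the lower bound for nonnegative symbols, applied to $2(1+|k|)\kappa-|y|G\in S^0$, gives
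\[
G^w\leq\frac{2(1+|k|)\kappa}{|y|}+\frac{Ch}{|y|^3}.
\]
Since $\int_{y_1}^{r_0}h\,y^{-3}dy\leq1$ and $\int_{y_1}^{r_0}y^{-1}dy\leq\log(1/h)$, integrating \eqref{eqn:w} proves \eqref{est:forward}. The proof of \eqref{est:backward} is the same with $-G$ in place of $G$.
\end{proof}

From now on we write $A_1\lessapprox A_2$ if $A_1\leq Ch^{-\theta}A_2$ with $\theta=C_1\kappa+C_2\ep$. Here $C_1$ depends only on $\beta$, and $C_2$ is independent of $\ep$. Thus $\theta$ is as small as we wish if we choose first $\kappa$ and then $\ep$.

\begin{prop}[Gluing estimates in three subintervals]\label{prop:glue}
Let $y_*$ range in a fixed compact subset of $[-r_0,0)$, and let $Qu=f$ on an interval $[y_*,y_0]$ with $0<y_0\leq r_0$. Set
\[
d_+:=\|u_+(y_*)\|+h^{-1}\|f\|_{L^2},\qquad d_-:=\|u_-(y_*)\| ,
\]
where $L^2$ refers to all the variables. Then
\begin{equation}\label{est:glue1}
\|u\|_{L^2}\lessapprox h^{-\beta/2}d_++d_-,
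\end{equation}
and, uniformly on compact subsets of $(0,y_0]$,
\begin{equation}\label{est:glue2}
\|u_-(y)\|\lessapprox d_++d_- .
\end{equation}
\end{prop}

\begin{proof}
Let $d:=d_++d_-$. By the Cauchy--Schwarz inequality, $F_\beta\lessapprox d$ and $F_{-\beta}\lessapprox h^{-\beta/4}d$.

For $y\leq-y_1$, estimate \eqref{est:forward} applies with $k=\beta$ to both signs. Together with Proposition~\ref{prop:core}, it gives $N_\beta(y)\lessapprox d$ for all $y\leq y_1$. For $y\geq y_1$ it applies with $k=\beta$ to $u_-$, and this proves \eqref{est:glue2}.

For $y\geq y_1$ it also applies with $k=-\beta$ to both signs. Since $N_{-\beta}\leq Cy_1^{-\beta}N_\beta$, we conclude that
\begin{equation}\label{est:all}
N_{-\beta}(y)\lessapprox h^{-\beta/2}d\qquad\forall y\in[y_*,y_0].
\end{equation}

Assume now that $d_+=0$. Then $u_+=O(h^\infty)$ for $y\leq-y_1$, and in this region \eqref{est:forward} applies to $u_-$ with $k=-\beta$. Continuing with $k=-\beta$ in the other two regions, we find $N_{-\beta}(y)\lessapprox d_-$ on the whole interval.

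By linearity, this bound and \eqref{est:all} give $N_{-\beta}\lessapprox h^{-\beta/2}d_++d_-$ in general. Finally,
\[
\|u(y)\|\leq C\max\{|y|,y_1\}^{-1/2}N_{-\beta}(y),
\]
and \eqref{est:glue1} follows by integration.
\end{proof}

\begin{prop}[A solution with maximal growth]\label{prop:lower}
Assume that $\beta>\kappa$, and that $\ep$ is small. Then there exists a solution to $Qu=0$ on $[-r_0,r_0]$, whose data at $y=-y_1$ are microlocalized in $\{z=0\}$, such that
\begin{align*}
\|u\|+\|\D u\|&\lessapprox h^{\beta/4}&&\text{on compact subsets of }[-r_0,0),\\
h^{-\beta/4}&\lessapprox\|u\|+\|\D u\|&&\text{on compact subsets of }(0,r_0].
\end{align*}
\end{prop}

\begin{proof}
Let $\psi$ be the normalized Gaussian coherent state centered at $z=0$. At $y=-y_1$ we impose $u=y_1^{-1/2}\psi$ and $u_-=0$. Up to $O(h^\infty)$, the state $\psi$ is concentrated in $|z|\leq y_1$, where $\omega$ is comparable with $y_1$. Hence $N_k(-y_1)$ is comparable with $y_1^{k/2}$ for every $k$.

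\head{Before the first threshold}
Here $u_-=O(h^\infty)$, and \eqref{est:backward} applies to $u_+$ with $k=\beta$. Thus $N_\beta(y)\lessapprox y_1^{\beta/2}$, which proves the first estimate.

\head{Between the thresholds}
Proposition~\ref{prop:core} gives
\begin{equation}\label{est:N01}
N_0\leq Ch^{-C\ep},\qquad N_1\leq Ch^{-C\ep}y_1^{1/2}.
\end{equation}
Let us consider $q(y):=\Re\langle\D u,u\rangle$. Since $\Im b\geq\beta-\kappa>0$, the equation gives
\[
q'=\Im\langle b^wu,u\rangle+\Im\langle c^w\D u,u\rangle\geq-C\|\D u\|\,\|u\|\geq-Cy_1^{-1/2}N_0^2 .
\]
For small $\ep$ it follows that $q(y_1)\geq q(-y_1)-o(1)$.

On the other hand, at $y=\pm y_1$ we have
\[
(\omega^{-1/2})^wu_\pm=(\omega^{-1/2})^w\D u\pm(\omega^{1/2})^wu+O(h^{2\ep}N_0),
\]
and therefore
\[
4q=Z_{+,0}^2-Z_{-,0}^2+O(h^{2\ep})\bigl(Z_{+,0}^2+Z_{-,0}^2\bigr).
\]
At $y=-y_1$ this shows that $q\geq1/C$. At $y=y_1$ it shows that $q\leq Z_{+,0}^2$. We conclude that $Z_{+,0}(y_1)\geq1/C$.

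\head{After the second threshold}
Let $\chi$ be a cutoff equal to $1$ near the origin, and let $Y>0$. Writing $1=\chi(\omega/Y)+(1-\chi(\omega/Y))$, we obtain from the calculus that
\[
Z_{+,0}\leq CY^{\beta/2}Z_{+,-\beta}+CY^{-1/2}Z_{+,1},
\]
uniformly in $Y$. We apply this at $y=y_1$ with $Y:=h^{-C'\ep}y_1$. By \eqref{est:N01}, the last term tends to $0$ if $C'$ is large. Hence $h^{-\beta/4}\lessapprox Z_{+,-\beta}(y_1)$. Finally, for $y\geq y_1$ estimate \eqref{est:backward} applies to $u_+$ with $k=-\beta$, so that $Z_{+,-\beta}(y_1)\lessapprox Z_{+,-\beta}(y)$. This proves the second estimate.
\end{proof}

\section{Proofs of the main results and corollaries}\label{sec:proofs}

\subsection{Reduction to the model equation}\label{sec:reduction}

Let $\rho$ be a double characteristic, and let $\mu:=\mu(\rho)$. By (H1), near $\rho$ we can write $p=e_0(\tau_0^2-a_0)$, where $e_0\neq0$, $a_0\geq0$, and both $a_0$ and $\tau_0-\tau$ are independent of $\tau$. In this subsection we may change the sign of $P$, so we assume that $e_0>0$.

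\begin{lemma}[Normal form of the principal symbol]\label{lemma:normal}
There are symplectic coordinates $(y,\eta,z)$ centered at $\rho$ in which
\[
p=e\cdot(\eta^2-a(y,z)),\qquad e(0)=\mu/2,
\]
and the following statements hold.
\begin{enumerate}
\item[(i)] For every $\kappa>0$, the conditions on $a$ in \eqref{hp:model} are true near the origin. In particular, all nearby double characteristics lie in $\{y=0\}$.
\item[(ii)] Near the origin, $\partial_\tau p$ has the sign of $\eta$ on rays. Moreover $y$ is a regular parameter along rays, with
\[
|d(\eta,z)/dy|\leq C,\qquad 1/C\leq dt/dy\leq C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $O_j$ for functions that vanish to order $j$ at $\rho$.

\head{The quadratic part}
The quadratic part $q$ of $p$ at $\rho$ is nonpositive on the hyperplane $d\tau_0=0$, and it has exactly one positive square. The linearized field has eigenvectors $X_\pm$ with eigenvalues $\pm\mu$. They satisfy $q(X_\pm)=0$, and the polarized form $q(X_+,X_-)$ is a nonzero multiple of their symplectic product.

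Their span meets the radical of $q$ only at $0$. A form with one positive square cannot vanish on such a plane. Hence the plane is symplectic, $q$ has signature $(1,1)$ on it, and $q\leq0$ on its symplectic complement, which is also its $q$-orthogonal complement. In suitable linear symplectic coordinates we thus have
\[
q=\frac\mu2(\eta^2-y^2)-q_2(z),\qquad q_2\geq0 .
\]
The eigenvalues produced by $q_2$ are imaginary, so $\mu$ is simple and is the only positive eigenvalue. Since $q(\partial_\eta)>0$, we have $\partial_\eta\tau_0(\rho)\neq0$. Changing the sign of $(y,\eta)$ if necessary, we assume that this derivative is positive.

\head{The time function}
By the Morse lemma with parameters,
\[
p=\frac\mu2(N^2-Y^2)-g(z),\qquad Y=y+O_2,\quad N=\eta+O_2 .
\]
For small fixed $z$, the curve $\{Y=0\}$ meets $\{\tau_0=0\}$, where $p\leq0$. Hence $g\geq0$. By Darboux's theorem we can complete $Y$ to a system of symplectic coordinates tangent to the previous one, which we denote again by $(y,\eta,z)$.

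The Malgrange preparation theorem gives $p=e\cdot((\eta-l)^2-a)$, where $l$ and $a$ are functions of $(y,z)$. Comparing the quadratic parts we find
\[
e(0)=\frac\mu2,\qquad l=O_2,\qquad a=y^2+\frac2\mu q_2(z)+O_3 .
\]
For every small $(y,z)$ there is a small $\eta$ at which $N=0$. At that point $-ea\leq p\leq-\mu y^2/2$, and therefore
\begin{equation}\label{est:a-below}
a\geq(1-o(1))y^2\qquad\text{as }(y,z)\to0 .
\end{equation}
Finally, we replace $\eta$ by $\eta-l$, and we replace $z$ by the first integrals of $H_{\eta-l}$ that agree with $z$ on $\{y=0\}$. These depend only on $(y,z)$, and they are equal to $z+O_2$. The new coordinates are symplectic, $l$ has disappeared, and the properties of $a$ are preserved.

\head{Statement (i)}
Let $\kappa_1>0$ be small. Near the origin the function $a_1:=a-(1-\kappa_1)y^2$ is nonnegative by \eqref{est:a-below}, and $|\partial_y^2a_1|\leq3\kappa_1$. In a smaller neighborhood, Glaeser's inequality gives $|\partial_ya_1|\leq\sqrt{6\kappa_1a_1}$. Hence
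\[
|\partial_ya-2y|\leq\sqrt{6\kappa_1a}+2\kappa_1|y|\leq C\sqrt{\kappa_1a}.
\]

\head{Statement (ii)}
On rays we have $H_py=2e\eta$ and $H_pt=\partial_\tau p=2e_0\tau_0$. By Glaeser's inequality for $a$ and $a_0$, both $|\eta|$ and $|\tau_0|$ are comparable there with $|H_p|$.

It remains to compare the signs. In a suitable box around the origin, the sets $\{\eta>\sqrt a\}$ and $\{\eta<-\sqrt a\}$ are connected. On them $p>0$, and so $\tau_0\neq0$. Looking at the $\eta$-axis we see that $\tau_0\eta>0$ on both sets. Rays lie in their closure, and this completes the proof.
\end{proof}

\head{Quantization}
Let $\Phi$ be the canonical map defined by these coordinates. Near the origin, $\Phi$ is the composition of an affine symplectic map and the time-one map of a time-dependent Hamiltonian. It is therefore quantized by a unitary operator $F$ for which Egorov's theorem holds, in the Weyl calculus, with error $O(h^2)$ (see~\cite[Chapter~11]{Zworski}). Microlocally near the origin, the symbol of $F^*h^mPF$ is thus an asymptotic series in $h$ that begins with
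\[
e\cdot(\eta^2-a)+h\,\ps\circ\Phi .
\]
We divide the successive terms by $\eta^2-a$, by means of Malgrange's division theorem. This produces an elliptic operator $\mathcal E$ and symbols $b(y,z;h)$, $c(y,z;h)$ such that
\begin{equation}\label{eqn:normal}
F^*h^mPF=\mathcal EQ+O(h^\infty)\quad\text{microlocally near the origin},
\end{equation}
with $Q$ as in \eqref{defn:Q}. At order $h$ the division reads
\[
\ps\circ\Phi=e_1(\eta^2-a)+\frac1{2i}\{e,\eta^2-a\}+e\,(c_0\eta+b_0),
\]
where $b_0$ and $c_0$ are the leading terms of $b$ and $c$. At the origin this gives $b_0(0)=2\ps(\rho)/\mu$. If we set $\beta:=\Im b_0(0)$, then $|\beta|=2\delta(\rho)$, and a ray is amplified if and only if $\beta\eta>0$.

Complex conjugation of the equation $Qu=f$ reverses the signs of both $\beta$ and $\eta$. Hence it is enough to treat the case $\beta\geq0$.

Given $\kappa$, we choose $r_0$ so small that \eqref{hp:model} holds for $|y|\leq r_0$ and $|z|\leq2r_0$. In $a$, $b$, $c$ we then replace $z$ by $\chi(z)z$, where $0\leq\chi\leq1$ is supported in $|z|\leq2r_0$ and equal to $1$ for $|z|\leq r_0$. The results of Section~\ref{sec:energy} now apply to $Q$, and \eqref{eqn:normal} is unchanged near the origin.

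\head{Two standard facts}
If $u\in H^\sigma$ microlocally at a point, then $\chi^wu=O(h^\sigma)$ for all cutoffs $\chi$ supported close to it. Conversely, this bound for one cutoff that does not vanish at the point implies that $u\in H^{\sigma'}$ there for all $\sigma'<\sigma$.

We also use H\"ormander's propagation theorem~\cite[Theorem~26.1.4]{Hormander}. If $Pu\in H^s$ along a ray and $\sigma'\leq s+m-1$, then the ray is either contained in $\WF^{\sigma'}(u)$ or disjoint from it.

\subsection{Proof of Theorem~\ref{thm:prop}}

We set $\sigma_+:=\sigma$. We set $\sigma_-:=\sigma-\beta/2$ in case (i), and $\sigma_-:=\sigma$ in case (ii). By assumption, $u$ is $H^{\sigma_\pm}$ on the incoming rays with $\pm\eta>0$.

\head{Regularity before the crossing}
We claim that $u\in H^{\sigma_\pm}$ at every characteristic point with $y<0$ and $\pm\eta>0$ that is close enough to $\rho$.

Otherwise there is a sequence of such points in $\WF^{\sigma_\pm}(u)$ that tends to $\rho$. By Lemma~\ref{lemma:normal}, the rays through them can be followed backward up to a fixed negative value of $y$. They are uniformly Lipschitz continuous, and they are contained in $\WF^{\sigma_\pm}(u)$. A subsequence converges to an incoming ray with $\pm\eta>0$, which is contained in the closed set $\WF^{\sigma_\pm}(u)$. This is a contradiction.

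\head{Localization}
Let $v:=F^*\chi_0^wu$, where $\chi_0$ is a cutoff equal to $1$ near $\rho$. Choose $R_0\leq r_0$ so small that, in the box $|y|,|\eta|,|z|\leq R_0$, the claim holds and $Qv=O(h^{\sigma+1})$ microlocally. The latter is possible by \eqref{eqn:normal}, because $s+m=\sigma+1$.

Next choose $R<R_0/2$ such that $\sqrt a<R_0/4$ for $|y|,|z|\leq2R$. Let $y_0:=\min\{R,R/(8V)\}$, with $V$ given by Proposition~\ref{prop:speed}. We set
\[
\tilde v:=\chi_2^w\,\chi_1(\D)\,v .
\]
Here $\chi_1(\eta)$ is supported in $|\eta|<R_0$ and equal to $1$ for $|\eta|\leq R_0/2$, while $\chi_2(z)$ is supported in $|z|<2R$ and equal to $1$ for $|z|\leq R$. For $|y|\leq y_0$ we have $Q\tilde v=f_1+f_2$, where
\[
f_1:=\chi_2^wQ\chi_1(\D)v,\qquad f_2:=[Q,\chi_2^w]\chi_1(\D)v .
\]
Then $f_1=O(h^{\sigma+1})$ in $L^2$, because $Q$ is elliptic where the derivative of $\chi_1$ intervenes. The term $f_2$ is microlocalized in $\{|z|\geq R\}$.

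\head{Choice of the initial time}
Let $I:=[-y_0,-y_0/2]$. Near $I$ the symbols $\Lambda_\pm$ belong to $S(1)$, and we consider the functions $\tilde v_\pm$ of Proposition~\ref{prop:sharp}.

Over $I$, and for $|z|<R$, we have $\tilde v_\pm=O(h^{\sigma_\pm})$ microlocally at every point. On the sheet $\eta=\pm\omega$ this follows from the claim. Elsewhere it follows from the ellipticity of \eqref{eqn:upm}.

Let $\chi_3(z)$ be supported in $|z|<R$ and equal to $1$ for $|z|\leq3R/4$. Then $\chi_3^w\tilde v_\pm=O(h^{\sigma_\pm})$ in $L^2(I\times\re^n)$. Hence there is $y_*\in I$, depending on $h$, such that
\[
\|\chi_3^w\tilde v_+(y_*)\|\leq Ch^{\sigma_+},\qquad
\|\chi_3^w\tilde v_-(y_*)\|\leq Ch^{\sigma_-}.
\]

\head{Conclusion}
On $[y_*,y_0]$ we write $\tilde v=v'+v''$, where $Qv'=f_1$ and $v'_\pm(y_*)=\chi_3^w\tilde v_\pm(y_*)$. The data and the source of $v''$ are microlocalized in $\{|z|\geq3R/4\}$. By Proposition~\ref{prop:speed}, $v''$ is microlocalized in $\{|z|\geq R/2\}$.

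To $v'$ we apply Proposition~\ref{prop:glue}, with $d_\pm=O(h^{\sigma_\pm})$. Estimate \eqref{est:glue1} gives
\[
\|v'\|_{L^2}\lessapprox h^{\sigma-\beta/2}.
\]
The same bound then holds for $v$, microlocally near the origin. Since $\kappa$ and $\ep$ are arbitrarily small, this proves (i).

In case (ii), estimate \eqref{est:glue2} gives $\|v'_-(y)\|\lessapprox h^\sigma$ on compact subsets of $(0,y_0]$. The operator $\D-\Lambda_+^w$ is elliptic on the sheet $\eta=-\omega$. Hence the same bound holds for $v$ at the points of this sheet with $0<y<y_0$ and $|z|<R/2$. If $\beta>0$, these include all points close to $\rho$ on damped outgoing rays, and (ii) follows. If $\beta=0$, then (ii) is a consequence of (i).
\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

Here $\beta=2\delta(\rho)>2\delta$. We fix $\theta>0$ with $3\theta<\beta/2-\delta$. We choose $\kappa$ and $\ep$ in such a way that the implicit factors in Proposition~\ref{prop:lower} are at most $Ch^{-\theta}$, and we call $v$ the corresponding solution.

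\head{Location of the singularities}
Let $\mathcal W$ be the semiclassical wave front set of $v$ in $|y|<y_0$. The operator $Q$ is elliptic where $\eta^2\neq a$, uniformly for large $\eta$. Together with Proposition~\ref{prop:speed}, this shows that
\[
\mathcal W\subseteq\{\eta^2=a,\ |z|\leq2V|y|\}.
\]
We fix $y_0$ so small that \eqref{eqn:normal} holds near this set. By the semiclassical propagation theorem~\cite[Chapter~12]{Zworski}, every point of $\mathcal W$ with $y\neq0$ lies on a ray contained in $\mathcal W$. This ray tends to the origin as $y\to0$. By Lemma~\ref{lemma:normal} there is $C_*$ such that
\begin{equation}\label{est:ty}
t-t_0\ \text{ lies between }\ y/C_*\ \text{ and }\ C_*y\quad\text{on }\Phi(\mathcal W).
\end{equation}

\head{The building blocks}
Set $d_0:=y_0/(2C_*)$. Given $d$, choose $0<y_2<\min\{y_0,d/(2C_*)\}$. Let $\vartheta(y)$ be a cutoff supported in $(-y_2,y_0)$ and equal to $1$ on $[-y_2/2,y_0/2]$. We set
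\[
U_h:=h^{\sigma-\beta/4+2\theta}F(\vartheta v).
\]
Modulo $O(h^\infty)$ in every Sobolev norm, $U_h$ is supported close to $x_0$, and its frequencies are comparable with $1/h$. We multiply it by a cutoff in $x$, so that its support is contained in a fixed compact subset of $X$.

Modulo negligible terms we have
\[
h^mPU_h=h^{\sigma-\beta/4+2\theta}F\mathcal E[Q,\vartheta]v,
\]
and $[Q,\vartheta]$ carries a factor $h$. From Proposition~\ref{prop:lower} and \eqref{est:ty} we deduce the following facts.
\begin{enumerate}
\item[(a)] On compact subsets of $\{t<t_0\}$ we have $U_h=O(h^{\sigma+\theta})$ in $L^2$. On compact subsets of $\{t<t_0-d/2\}$ we have $U_h=O(h^\infty)$.
\item[(b)] On compact subsets of $\{t<t_0+d_0\}$ we have $PU_h=O(h^{s+\theta})$ in $L^2$. Near $x_0$ we have $PU_h=O(h^\infty)$.
\item[(c)] If $\chi$ is a cutoff equal to $1$ near $\rho$, then $\|\chi^wU_h\|\geq h^{\sigma-\beta/2+3\theta}/C$.
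\end{enumerate}
For (c), we apply the lower bound of Proposition~\ref{prop:lower} on an interval of positive values of $y$. We take it so close to $0$ that $\Phi$ maps the corresponding part of $\mathcal W$ into the interior of $\{\chi=1\}$.

\head{Conclusion}
Let $h_j:=L^{-j}$, with $L$ so large that the frequency ranges of the functions $U_{h_j}$ are disjoint, and let $u:=\sum_jU_{h_j}$.

By (a) and (b), $u$ and $Pu$ have the required regularity, and $u$ is smooth for $t<t_0-d/2$. Multiplying $u$ by a cutoff in $t$, we make it vanish for $t<t_0-d$, and this changes $u$ and $Pu$ only by smooth functions.

Assume that $u\in H^{\sigma-\delta}$ at $\rho$. Then $\chi^wu=O(h^{\sigma-\delta})$ for some cutoff $\chi$ as in (c), supported close to $\rho$. For $h=h_j$ only the $j$-th term of the sum contributes. This contradicts (c), because $\beta/2-3\theta>\delta$.
\qed

\subsection{Proof of Theorem~\ref{thm:loss} and Corollary~\ref{cor:real}}

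Both results rely on the following statement.

\begin{lemma}[One crossing at a time]\label{lemma:trace}
Let $U$ be a neighborhood of $x_0$, and let $\delta_0\geq0$ be such that $\delta(\rho)\leq\delta_0$ for all double characteristics over a neighborhood of $x_0$. Then there exist $d>0$ and a neighborhood $U'$ of $x_0$ with the following property.

For every $s$, if $Pu\in H^s_\loc(U)$ and $u\in H^{s+m-1}_\loc$ in $U\cap\{t<t_0-d\}$, then $u\in H^{s+m-1-\delta}_\loc(U')$ for every $\delta>\delta_0$.
\end{lemma}

\begin{proof}
Let $\sigma:=s+m-1$. The unit sphere over $x_0$ is compact. Hence it is enough to find, for each of its points $\rho$, a neighborhood $\Gamma$ and a number $d$ such that $\Gamma$ does not meet $\WF^{\sigma-\delta}(u)$. This follows from ellipticity if $p(\rho)\neq0$, and from H\"ormander's theorem if $\rho$ is a simple characteristic.

If $\rho$ is double, we use the coordinates of Lemma~\ref{lemma:normal}. We fix a small $y_0>0$, and then a much smaller neighborhood $\Gamma$. Assume that a point of $\Gamma$ belongs to $\WF^{\sigma-\delta}(u)$. This point is characteristic. If it is simple, we follow its ray backward. Either we reach $y=-y_0$, or the ray tends to a double characteristic $\rho'$ in $\{y=0\}$. If the point is already double, we call it $\rho'$.

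Whenever $\rho'$ occurs, it belongs to $\WF^{\sigma-\delta}(u)$, and $\delta>\delta(\rho')$. By Theorem~\ref{thm:prop}, some incoming ray at $\rho'$ is contained in $\WF^\sigma(u)$. It lies in $\{y<0\}$, where there are no double characteristics, and hence it can be followed up to $y=-y_0$.

In all cases we find a point of $\WF^\sigma(u)$ over $U$ with $y=-y_0$. Since $dt/dy\geq1/C$ along rays, at this point $t<t_0-y_0/(2C)$. This is impossible if $d\leq y_0/(2C)$.
\end{proof}

\head{Proof of Theorem~\ref{thm:loss}}
Let $\delta>\delta(x_0)$. By the continuity of \eqref{defn:delta}, Lemma~\ref{lemma:trace} applies with any $\delta_0\in(\delta(x_0),\delta)$. Hence $\delta$ is admissible.

If $0\leq\delta<\delta(x_0)$, we apply Theorem~\ref{thm:opt} at a point $\rho$ where the maximum is attained. With $U:=X\cap\{t<t_0+d_0\}$, it shows that $\delta$ is not admissible.
\qed

\head{Proof of Corollary~\ref{cor:real}}
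Let $t_0\geq0$ be the supremum of the times $t_1\leq T$ such that $u\in H_\loc^{s+m-1-\ep}$ in $\{t<t_1\}$ for every $\ep>0$. Assume that $t_0<T$. We apply Lemma~\ref{lemma:trace} at every point of $\{t_0\}\times\mathbb T^n$, with $\delta_0=0$ and with $s-\ep$ in place of $s$. The neighborhoods $U'$ do not depend on $\ep$, and they cover a slab around $\{t=t_0\}$. In this slab $u\in H_\loc^{s+m-1-2\ep}$ for every $\ep>0$, which contradicts the definition of $t_0$.
\qed

\end{document}
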